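# Quantum symmetries of graph C\*-algebras and colour refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt and Weber proved that Banica's quantum automorphism group of a finite graph is maximal among the quantum groups acting on the graph C\*-algebra by one prescribed formula. We remove the formula. For every finite directed graph we construct an explicit family of quantum groups through which all linear actions factor, and we compute their representation categories and irreducible representations. The answer is governed by colour refinement, and Banica's group appears as the stabiliser of a single element. As applications, we determine the Joardar–Mandal quantum symmetry group of every graph C\*-algebra for which it is defined. We also show that linear quantum isomorphism of graph C\*-algebras is fractional isomorphism of graphs, and that every simple Cuntz–Krieger algebra admits an ergodic action of a compact matrix quantum group.

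## 1. Introduction

### 1.1 Conventions

Let $\Gamma=(V,E,s,r)$ be a finite directed graph with $V\neq\emptyset$ and adjacency matrix $\varepsilon$. Loops, multiple edges, sinks and sources are allowed. The algebra $C^*(\Gamma)$ is universal for mutually orthogonal projections $p_i$ and partial isometries $s_e$ satisfying
$$s_e^*s_e=p_{r(e)},\qquad p_i=\sum_{s(e)=i}s_es_e^*\quad(i\text{ not a sink}).$$
The $p_i$ are linearly independent, and so are the $s_e$. We have $s_e^*s_f=\delta_{ef}p_{r(e)}$ and $s_e=p_{s(e)}s_ep_{r(e)}$. The elements $s_\mu s_\nu^*$, for paths with $r(\mu)=r(\nu)$, span a dense subspace [Ra].

For a compact quantum group $G$, write $h$ for the Haar state and $\mathcal O(G)$ for the dense Hopf \*-algebra. A *representation* is an invertible matrix $v$ over $C(G)$ with $\Delta(v_{ij})=\sum_kv_{ik}\otimes v_{kj}$. Its conjugate $\bar v=(v_{ij}^*)$ is again a representation. A *magic unitary* is a matrix of projections whose rows and columns sum to $1$.

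An action $\alpha:C^*(\Gamma)\to C(G)\otimes C^*(\Gamma)$ is **linear** if there are representations $u,w$ with
$$\alpha(p_i)=\sum_j u_{ij}\otimes p_j,\qquad \alpha(s_e)=\sum_f w_{ef}\otimes s_f. \tag{1}$$

### 1.2 Previous results

Schmidt and Weber [SW] consider graphs without multiple edges and prescribe
$$w_{ef}=u_{s(e)s(f)}u_{r(e)r(f)}. \tag{SW}$$
They prove that Banica's quantum group $G^+_{aut}(\Gamma)$, defined by a magic unitary commuting with $\varepsilon$, is maximal among the quantum groups acting in this way from both the left and the right. Their action has been extended to multigraphs [GH], hypergraphs [Fa], quantum graphs [BEVW] and Pimsner algebras [BJ].

Joardar and Mandal [JM1] dropped (SW). For graphs without isolated vertices, they consider actions that preserve $\operatorname{span}\{s_e\}$ and the functional
$$\tau(s_es_f^*)=\delta_{ef},\qquad \tau(p_i)=1\quad(i\text{ a sink}).$$
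They prove that a universal such quantum group $Q^{Lin}_\tau(\Gamma)$ exists. It contains the dual $\widehat{\mathbb F_E}$ of the free group on $E$, and it contains $G^+_{aut}(\Gamma)$ when there are no multiple edges.

This quantum group has been computed for special families. These include paths, the 2-cycle, Cuntz algebras and their direct sums [JM1, JM2, KM2], and graphs with maximal permutational symmetry [KM3]. Karmakar and Mandal [KM1] give a sufficient condition for *rigidity*, meaning $Q^{Lin}_\tau(\Gamma)\cong\widehat{\mathbb F_E}$. In November 2026 they treated further families and showed that rigidity implies triviality of $G_{aut}^+(\Gamma)$, but not conversely [KM4]. To my knowledge, neither a computation for general $\Gamma$ nor a characterisation of rigidity was known.

Ergodic actions on Cuntz algebras go back to Wang [Wa2]. Freslon, Gerontogiannis and Skalski [FGS] compute the quantum isometry groups of certain spectral triples on Cuntz–Krieger algebras, and prove ergodicity in the case of Cuntz algebras.

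### 1.3 Definitions

A *weight* is a function $\rho:E\to(0,\infty)$. Let $C(\mathbb G(\Gamma,\rho))$ be the universal unital C\*-algebra generated by $u_{ij}$ $(i,j\in V)$ and $w_{ef}$ $(e,f\in E)$, subject to:

- **(R1)** $u$ is a magic unitary;
- **(R2)** $w_{ef}=u_{s(e)s(f)}\,w_{ef}\,u_{r(e)r(f)}$;
- **(R3)** the matrices $\bar w$ and $\big((\rho_f/\rho_e)^{1/2}w_{ef}\big)$ are unitary.

Put $\mathbb G(\Gamma)=\mathbb G(\Gamma,1)$.

**Colours.** Define two operators on $\mathbb C^V$ by
$$M_+\phi(i)=\sum_{s(e)=i}\rho_e\,\phi(r(e)),\qquad M_-\phi(i)=\sum_{r(e)=i}\rho_e^{-1}\phi(s(e)).$$
The smallest unital subalgebra invariant under both consists of the functions constant on the blocks of a partition of $V$. We call these blocks *colours*. For $\rho=1$ this is the coarsest equitable partition, which the colour refinement algorithm computes in polynomial time.

**Arrows.** Add a vertex $o$, forming a colour of its own, and an arrow $\iota_i$ from $o$ to each $i\in V$. Then add a formal reverse of every edge and of every $\iota_i$. This gives four disjoint *kinds* of arrows:
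$$E,\qquad \bar E,\qquad \{\iota_i\},\qquad \{\bar\iota_i\}.$$
Put $\rho_{\iota_i}=1$, and $\rho_{\bar e}=\rho_e^{-1}$ for every arrow $e$.

**Types.** Two arrows have the same *type* if they have the same kind, their sources have the same colour, and their ranges have the same colour. For a type $x$ from colour $a$ to colour $b$, put
$$d_x=\sum_{e\in x,\ s(e)=i}\rho_e\quad(i\in a),\qquad \kappa_x=(d_xd_{\bar x})^{1/2}.$$
By the definition of colours, $d_x$ is independent of $i\in a$, and hence positive. For the type $\iota_a=\{\iota_i:i\in a\}$ we have $d_{\iota_a}=|a|$ and $d_{\bar\iota_a}=1$.

**Words.** A *word* is a composable sequence of types starting at $o$. It is *closed* if it ends at $o$; the empty word is closed. Cut a word between consecutive letters $x,y$ whenever $y\ne\bar x$. The pieces have the form $x\bar xx\cdots$ and are called *runs*.

Define polynomials by $\chi_0=1$, $\chi_1(t)=t$ and $\chi_{k+1}=t\chi_k-\chi_{k-1}$. A word is *admissible* if, for each run $x\bar x\cdots$ of length $k$, the numbers $\chi_1(\kappa_x),\dots,\chi_k(\kappa_x)$ are nonzero. For $\rho=1$ this says that the run has length at most $1,2,4$ when $\kappa_x^2=1,2,3$ respectively. There is no restriction when $\kappa_x^2\geq4$.

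### 1.4 New results

**Theorem A (all linear actions).**

1. $\mathbb G(\Gamma,\rho)$ is a compact matrix quantum group acting on $C^*(\Gamma)$ by (1). After a unitary change of basis among parallel edges, every linear action of a compact quantum group factors through some $\mathbb G(\Gamma,\rho)$.
2. Suppose $\Gamma$ has no isolated vertices. Let $\Gamma^\flat$ be obtained by merging all vertices that receive no edge into one. Then $Q^{Lin}_\tau(\Gamma)\cong\mathbb G(\Gamma^\flat)$.
3. Suppose $\Gamma$ has no multiple edges, and put $T=\sum_es_e$. Let $\alpha$ be any action satisfying the first formula of (1) for a representation $u$. The following are equivalent:
   - (i) $\alpha(T)=1\otimes T$;
   - (ii) $\alpha$ is given on the $s_e$ by (SW);
   - (iii) $\alpha$ factors through the Schmidt–Weber action of $G^+_{aut}(\Gamma)$.

   Moreover, $G^+_{aut}(\Gamma)$ is the stabiliser of $T$ in $\mathbb G(\Gamma)$.

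Part 3 contains the maximality theorem of [SW], without the hypothesis of a second action. The main result is the following computation.

**Theorem B (representation theory).** Every closed word $\omega$ defines a unitary representation $W^\omega$ of $\mathbb G(\Gamma,\rho)$.

1. The intertwiners between these representations are spanned by products of the cups and caps defined in Section 3.
2. The equivalence classes of irreducible representations are in bijection with the admissible closed words. For $\rho=1$, the dimension is the product of $\chi_k(\kappa_x)$ over the runs of the word.

**Theorem C (vertices, edges and rigidity).**

1. The $u_{ij}$ generate the Hopf \*-algebra of the free product $\ast_a S^+_{|a|}$, taken over the colours $a\subseteq V$.
2. The representation $w$ is the direct sum of pairwise inequivalent irreducible blocks, one for each type of edges.
3. Suppose $\Gamma$ has no multiple edges. The quantum permutation group induced by $\mathbb G(\Gamma)$ on $V$ equals $G^+_{aut}(\Gamma)$ if and only if every colour-preserving permutation is an automorphism of $\Gamma$.
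4. Suppose $\Gamma$ has no isolated vertices. Then $Q_\tau^{Lin}(\Gamma)\cong\widehat{\mathbb F_E}$ if and only if $\Gamma^\flat$ has no multiple edges and all its colours, for $\rho=1$, are singletons.

For example, take the graph on $\{1,2,3,4\}$ with edges $11,12,23,24,31,34,42,43$. Its Banica group fixes the only vertex with a loop. It therefore lies in $S_3^+=S_3$, and inspection shows that it is trivial. But all in-degrees and out-degrees equal $2$, so $Q_\tau^{Lin}(\Gamma)$ induces the whole of $S_4^+$ on the vertex projections.

Next, a **linear quantum isomorphism** over a unital C\*-algebra $B\ne0$ is a unital \*-homomorphism $C^*(\Gamma)\to B\otimes C^*(\Gamma')$ of the form (1), in which the rectangular matrices $u,w,\bar w$ are unitary.

Call $\Gamma$ and $\Gamma'$ **fractionally isomorphic** if each colour of $\Gamma\sqcup\Gamma'$, for $\rho=1$, has equally many vertices in the two graphs. For simple undirected graphs this is the usual notion. It is equivalent to the existence of a doubly stochastic matrix intertwining the adjacency matrices [RSU], and to equality of homomorphism counts from all trees [Dv].

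**Theorem D (quantum isomorphism).** The following are equivalent:

1. there is a linear quantum isomorphism from $C^*(\Gamma)$ to $C^*(\Gamma')$;
2. there is one over a matrix algebra;
3. $\Gamma$ and $\Gamma'$ are fractionally isomorphic.

In this case $\mathbb G(\Gamma)$ and $\mathbb G(\Gamma')$ are monoidally equivalent.

This relation is therefore decidable in polynomial time. By contrast, quantum isomorphism of the graphs themselves is undecidable [A+], and corresponds to homomorphism counts from planar graphs [MR].

**Theorem E (ergodic actions).**

1. The fixed point algebra of $\mathbb G(\Gamma,\rho)$ is the closed span of the projections $\sum_\mu s_\mu s_\mu^*$, where $\mu$ runs over the paths of one given type. Paths of length zero are typed by their colour.
2. $C^*(\Gamma)$ admits an ergodic linear action if and only if some weight makes both $M_+1$ and $M_-1$ constant. This holds for every connected undirected graph.
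3. Every simple Cuntz–Krieger algebra $\mathcal O_A$, with $A$ irreducible and not a permutation matrix, admits an ergodic action of a compact matrix quantum group.

**Origins of the method.** The use of Temperley–Lieb categories follows Banica [Ba]. Cups and caps on spaces of walks come from Jones [Jo]. Weighted and coloured versions appear in the classification of Temperley–Lieb module categories [DY, FH]. Theorem D is modelled on [MR], and its matrix construction is inspired by Leighton's common covering theorem [Le].

We use three standard facts.

- **(F1)** If $u$ is a representation and $p_i\mapsto\sum_ju_{ij}\otimes p_j$ is a unital \*-homomorphism on $\mathbb C^V$, then $u$ is magic [Wa1].
- **(F2)** If $v$ and $\bar v$ are unitary representations, then $h(v_{ij}z)=h(zv_{ij})$ for all $z$. Indeed, the Woronowicz matrix of $v$ is then the identity, so the modular group fixes the $v_{ij}$ [NT, Chapter 1].
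- **(F3)** *Tannaka–Krein duality* [Wo; NT, §2.3]. Suppose given finite-dimensional Hilbert spaces $H_\omega$ indexed by a monoid, with $H_{\omega\omega'}=H_\omega\otimes H_{\omega'}$ and $H_\emptyset=\mathbb C$. Suppose also given linear spaces of operators $\mathcal C(\omega,\omega')$ that contain the identities and are closed under composition, adjoints and tensor products. If every object has a conjugate, there is a compact quantum group with unitary representations $U^\omega$ on $H_\omega$ such that $U^{\omega\omega'}=U^\omega\otimes U^{\omega'}$ and $\operatorname{Mor}(U^\omega,U^{\omega'})=\mathcal C(\omega,\omega')$.

## 2. Linear actions

The matrix coproduct preserves (R1) and (R3). It also preserves (R2), because
$$\sum_{k,g}u_{s(e)k}w_{eg}\otimes u_{ks(f)}w_{gf}=\sum_gw_{eg}\otimes w_{gf},$$
and similarly on the right. Both $u\oplus w$ and its conjugate are invertible. Hence $\mathbb G=\mathbb G(\Gamma,\rho)$ is a compact matrix quantum group.

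Put $u_{oo}=1$. For $e,f\in E$ and $i,j\in V$, put
$$W_{ef}=(\rho_f/\rho_e)^{1/2}w_{ef},\qquad W_{\bar e\bar f}=w_{ef}^*,\qquad W_{\iota_i\iota_j}=W_{\bar\iota_i\bar\iota_j}=u_{ij}.$$
This defines one unitary representation for each kind of arrow. For any two arrows $e,f$ of the same kind,
$$W_{ef}=u_{s(e)s(f)}W_{ef}u_{r(e)r(f)},\qquad W_{\bar e\bar f}=(\rho_e/\rho_f)^{1/2}W_{ef}^*. \tag{2}$$
Within each kind we also have
$$\sum_{f:\,s(f)=j}W_{ef}W_{e'f}^*=\delta_{ee'}u_{s(e)j}, \tag{3}$$
$$\sum_{e:\,s(e)=i}\rho_eW_{ef}W_{ef'}^*=\delta_{ff'}\rho_fu_{is(f)}. \tag{4}$$
Here $i=j=o$ for the kind $\{\iota_k\}$, and $i,j\in V$ otherwise. To get (3), multiply $(WW^*)_{ee'}=\delta_{ee'}$ on the left by $u_{s(e)j}$. To get (4), rewrite $\sum_eW_{\bar e\bar f}^*W_{\bar e\bar f'}=\delta_{ff'}$ using (2), and multiply on the left by $u_{is(f)}$.

**Lemma 1.** We have $u_{ij}=0$ unless $i,j$ have the same colour. Hence $W_{ef}=0$ unless $e,f$ have the same type.

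*Proof.* The functions $\phi$ with $\phi(i)u_{ij}=\phi(j)u_{ij}$ for all $i,j$ form a unital subalgebra of $\mathbb C^V$. For such a $\phi$, consider
$$\sum_{e,f\in E:\ s(e)=i,\ s(f)=j}\rho_e\,\phi(r(e))\,W_{ef}W_{ef}^*.$$
By (3) this equals $M_+\phi(i)u_{ij}$. By (2) we may replace $\phi(r(e))$ with $\phi(r(f))$, and then (4) gives $M_+\phi(j)u_{ij}$. So the subalgebra is invariant under $M_+$. The same computation in the kind $\bar E$ gives invariance under $M_-$. The subalgebra therefore contains the indicator function of every colour. ∎

### Proof of Theorem A(1)

**Existence.** Define $\alpha$ on the generators by (1). The $\alpha(p_i)$ are orthogonal projections with sum $1$. Equation (3) for $\bar E$ and equation (4) for $E$ read
$$\sum_{r(f)=j}w_{ef}^*w_{e'f}=\delta_{ee'}u_{r(e)j},\qquad \sum_{s(e)=i}w_{ef}w_{ef'}^*=\delta_{ff'}u_{is(f)}. \tag{5}$$
The first identity gives $\alpha(s_e)^*\alpha(s_e)=\alpha(p_{r(e)})$. The second gives
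$$\sum_{s(e)=i}\alpha(s_e)\alpha(s_e)^*=\sum_fu_{is(f)}\otimes s_fs_f^*=\sum_{j\text{ not a sink}}u_{ij}\otimes p_j.$$
The sinks are the zeros of $M_+1$, so they form a union of colours. If $i$ is not a sink, Lemma 1 shows that the last sum is $\alpha(p_i)$. Thus $\alpha$ is a unital \*-homomorphism. It is coassociative because $u,w$ are representations.

The elements $b$ with $1\otimes b\in\operatorname{span}\alpha(C^*(\Gamma))(C(\mathbb G)\otimes1)$ form a subalgebra, as in [SW, §4.2.3]. It contains all $p_i,s_e,s_e^*$, since $u^t,w^t,\bar w^t$ are invertible. This proves the density condition.

**Maximality.** Take any linear action of a compact quantum group $G$. By (F1), $u$ is magic. Applying $\alpha$ to $s_e=p_{s(e)}s_ep_{r(e)}$ gives (R2).

Put $Q_{ee'}=\sum_fh(w_{ef}w_{e'f}^*)$. This scalar matrix is positive definite, because $w$ is invertible. Applying $(\mathrm{id}\otimes h)\Delta$ to the entries of $ww^*$ gives
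$$wQw^*=Q.$$
If $r(e)\ne r(e')$, then $w_{ef}w_{e'f}^*=0$ by (R2). If $s(e)\ne s(e')$, then (R2) and (F2) give
$$h(w_{ef}w_{e'f}^*)=h\big(w_{ef}w_{e'f}^*\,u_{s(e')s(f)}u_{s(e)s(f)}\big)=0.$$
So $Q$ is block diagonal with respect to the sets of parallel edges.

Choose a scalar unitary $O$ with the same blocks such that $OQO^*$ is diagonal. The elements $\sum_fO_{ef}s_f$ satisfy the defining relations of $C^*(\Gamma)$ and, with the $p_i$, generate it. Using them in place of the $s_e$ replaces $w$ by $OwO^*$. We may therefore assume $Q=\operatorname{diag}(\rho)$ for a weight $\rho$. Then $Q^{-1/2}wQ^{1/2}$ is an invertible coisometry, hence unitary.

Finally, applying $\alpha$ to $s_e^*s_{e'}=\delta_{ee'}p_{r(e)}$ gives the first identity of (5). Summing over $j$ gives $\bar w\bar w^*=1$, so the invertible matrix $\bar w$ is unitary. Thus (R1)–(R3) hold in $C(G)$. ∎

### Proof of Theorem A(2)

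There is an isomorphism $C^*(\Gamma^\flat)\cong C^*(\Gamma)$ preserving each $s_e$. It sends the projection of the merged vertex to the sum of the original projections. Its inverse recovers these projections as $p_i=\sum_{s(e)=i}s_es_e^*$. It preserves $\tau$, so we may assume $\Gamma=\Gamma^\flat$.

For $\rho=1$, the relations (R1)–(R3) are invariant under $(u,w)\mapsto(u^t,w^t)$, and this substitution reverses the coproduct. We may therefore convert the right actions of [JM1] into left actions.

Take an action in the Joardar–Mandal category. Its matrix $w$ is a representation [JM1, Proposition 3.8]. At most one vertex receives no edge, so
$$\operatorname{span}\{p_i\}=\mathbb C1+\operatorname{span}\{s_e^*s_f\}.$$
This space is therefore invariant. Its coefficient matrix $u$ has entries in the unital \*-algebra generated by $w$. The counit sends $u$ to the identity matrix, so $u$ is a representation. Thus the action is linear, and (R1), (R2) and unitarity of $\bar w$ follow as above. Invariance of $\tau$ on the elements $s_es_{e'}^*$ says exactly that $ww^*=1$. Hence the action factors through $\mathbb G(\Gamma)$.

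Conversely, $\mathbb G(\Gamma)$ preserves $\tau$ on the $s_es_{e'}^*$ by (R3), and on the sink projections by Lemma 1. By the displayed identity, $C(\mathbb G(\Gamma))$ is generated by $w$. So $\mathbb G(\Gamma)$ is the universal object. ∎

### Proof of Theorem A(3)

(i)⇒(ii). Apply $\alpha$ to $s_e=p_{s(e)}Tp_{r(e)}$.

(ii)⇒(iii). The matrix $u$ is magic by (F1). As in [SW], the coefficient of $p_k$ in $\alpha(s_e^*s_e)=\alpha(p_{r(e)})$ gives
$$\sum_{j:\,\varepsilon_{jk}=0}u_{r(e)k}u_{s(e)j}u_{r(e)k}=0.$$
By positivity, $u_{s(e)j}u_{r(e)k}=0$ whenever $\varepsilon_{jk}=0$. Applying the antipode and then the adjoint gives $u_{js(e)}u_{kr(e)}=0$. Therefore
$$u_{ij}u_{lk}=0\quad\text{whenever }\varepsilon_{il}\ne\varepsilon_{jk}. \tag{6}$$
For a magic unitary, (6) is equivalent to $u\varepsilon=\varepsilon u$ [SW, §3.3].

(iii)⇒(i). By (6), $\sum_ew_{ef}=\sum_{i,l}u_{is(f)}u_{lr(f)}=1$ for every $f$.

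Finally, (6) shows that the pairs $(s(e),r(e))$ span a reducing subspace for $u\otimes u$, and so do the pairs $(r(e),s(e))$. The corresponding blocks are the matrices $w$ and $\bar w$ of (SW), which are therefore unitary. Hence $G_{aut}^+(\Gamma)\subseteq\mathbb G(\Gamma)$. By the equivalence just proved, it is the largest quantum subgroup fixing $T$. ∎

## 3. The representation category

### 3.1 Cups and caps

For a word $\omega=x_1\cdots x_k$, let $H_\omega$ have as orthonormal basis the walks $\gamma=e_1\cdots e_k$ with $e_t\in x_t$. Put $H_\emptyset=\mathbb C$ and $\rho_\gamma=\prod_t\rho_{e_t}$. For closed words, concatenation identifies $H_\omega\otimes H_{\omega'}$ with $H_{\omega\omega'}$.

A **cup** is a map
$$c:H_{\omega_1\omega_2}\to H_{\omega_1x\bar x\omega_2},\qquad \gamma_1\gamma_2\mapsto\sum_{e\in x,\ s(e)=r(\gamma_1)}\rho_e^{1/2}\,\gamma_1e\bar e\gamma_2,$$
where $r(\gamma_1)=o$ if $\gamma_1$ is empty. A **cap** is the adjoint of a cup:
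$$c^*(\gamma_1e\bar f\gamma_2)=\delta_{ef}\,\rho_e^{1/2}\,\gamma_1\gamma_2.$$
Consider a cup inserting $x\bar x$, followed by a cap. There are three cases.

- If the cap removes both inserted letters, the composite is $d_x\cdot\mathrm{id}$.
- If it removes exactly one inserted letter, the composite is $\mathrm{id}$, because $\rho_e\rho_{\bar e}=1$.
- If it removes neither, the two operations can be performed in the opposite order.

Consequently:

> **Normal form.** Every product of cups and caps is a scalar multiple of a product in which all caps are applied before all cups. The rewriting uses only the words and the numbers $d_x$.

Let $\mathcal C(\omega,\omega')$ be the span of all products of cups and caps from $H_\omega$ to $H_{\omega'}$, including the identity when $\omega=\omega'$.

On closed words these spaces satisfy the hypotheses of (F3). Indeed, the tensor product of a cup with an identity is a cup. Moreover, nested cups produce the vector
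$$R_\omega=\sum_\gamma\rho_\gamma^{1/2}\,\gamma\otimes\bar\gamma\in H_\omega\otimes H_{\bar\omega},$$
where the bar reverses a walk or a word. The pair $R_\omega,R_{\bar\omega}$ solves the conjugate equations, since $\rho_\gamma\rho_{\bar\gamma}=1$.

### 3.2 Proof of Theorem B(1)

By Lemma 1, each type $x$ gives a unitary representation $W^x=(W_{ef})_{e,f\in x}$. The entries of $W^{x_1}\otimes\cdots\otimes W^{x_k}$ are
$$W_{\gamma\eta}=W_{e_1f_1}\cdots W_{e_kf_k},\qquad\gamma=(e_t),\ \eta=(f_t).$$
By (2) and (R1), this product vanishes if exactly one of $\gamma,\eta$ is a walk. So $H_\omega$ is a reducing subspace. Let $W^\omega$ be the restriction to it.

For closed words, $W^{\omega\omega'}=W^\omega\otimes W^{\omega'}$. We prove that
$$\operatorname{Mor}(W^\omega,W^{\omega'})=\mathcal C(\omega,\omega'). \tag{7}$$

**Cups are intertwiners.** Consider the entry of $W^{\omega_1x\bar x\omega_2}c$ in row $\gamma_1e\bar e'\gamma_2$ and column $\eta_1\eta_2$. By (2), (3) and Lemma 1, it is
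$$W_{\gamma_1\eta_1}\Big(\sum_{f\in x,\ s(f)=r(\eta_1)}\rho_f^{1/2}W_{ef}W_{\bar e'\bar f}\Big)W_{\gamma_2\eta_2}
=\delta_{ee'}\rho_e^{1/2}\,W_{\gamma_1\eta_1}u_{r(\gamma_1)r(\eta_1)}W_{\gamma_2\eta_2}.$$
The middle projection is absorbed by (2). What remains is the corresponding entry of $cW^{\omega_1\omega_2}$. Caps are intertwiners too, by unitarity. This proves the inclusion $\supseteq$ in (7).

**There are no other intertwiners.** Let $G'$ and $U^\omega$ be obtained from $\mathcal C$ by (F3). We find a solution of (R1)–(R3) in $C(G')$.

To each arrow attach a closed walk:
$$[e]=\iota_{s(e)}\,e\,\bar\iota_{r(e)}\quad(e\in E\sqcup\bar E),\qquad[\iota_i]=[\bar\iota_i]=\iota_i\bar\iota_i.$$
As $e$ runs through a type $x$, the walks $[e]$ run through the basis of $H_{[x]}$ for a closed word $[x]$. Define $W'_{ef}=U^{[x]}_{[e][f]}$ for $e,f\in x$, and $W'_{ef}=0$ for arrows of different types. For each kind, $W'$ is a unitary matrix. Put $u'_{ij}=W'_{\iota_i\iota_j}=W'_{\bar\iota_i\bar\iota_j}$.

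A cup inserting $\bar\iota_a\iota_a$ sends each basis walk to a single basis walk. Apply such a cup at every visit of a closed walk to a vertex other than $o$. The result is the isometry
$$e_1\cdots e_k\longmapsto[e_1]\otimes\cdots\otimes[e_k],$$
which therefore belongs to $\mathcal C$. Since it is an intertwiner for $G'$,
$$U^\omega_{\gamma\eta}=W'_{e_1f_1}\cdots W'_{e_kf_k}. \tag{8}$$
Taking $\gamma=\iota_i\bar\iota_i$ and $\eta=\iota_j\bar\iota_j$ gives $u'_{ij}=(u'_{ij})^2$. Taking $\gamma=[e]$ and $\eta=[f]$ for edges $e,f$ gives $W'_{ef}=u'_{s(e)s(f)}W'_{ef}u'_{r(e)r(f)}$.

Invariance of $R_\omega$ says that
$$\sum_\eta\rho_\eta^{1/2}U^\omega_{\gamma'\eta}U^{\bar\omega}_{\bar\gamma\bar\eta}=\delta_{\gamma'\gamma}\rho_\gamma^{1/2}.$$
Since $U^\omega$ is unitary, it follows that $U^{\bar\omega}_{\bar\gamma\bar\eta}=(\rho_\gamma/\rho_\eta)^{1/2}(U^\omega_{\gamma\eta})^*$. As $\overline{[e]}=[\bar e]$, we obtain
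$$W'_{\bar e\bar f}=(\rho_e/\rho_f)^{1/2}(W'_{ef})^*.$$
In particular the $u'_{ij}$ are self-adjoint. So $u'$ is a unitary matrix of projections, hence magic.

Thus $u'$ and $w'_{ef}=(\rho_e/\rho_f)^{1/2}W'_{ef}$ satisfy (R1)–(R3). By (8), the resulting homomorphism $C(\mathbb G)\to C(G')$ sends $W^\omega$ to $U^\omega$. Hence
$$\operatorname{Mor}(W^\omega,W^{\omega'})\subseteq\operatorname{Mor}(U^\omega,U^{\omega'})=\mathcal C(\omega,\omega').\qquad∎$$

### 3.3 Proof of Theorem B(2)

For any word $\omega$, closed or not, let $Z_\omega\subseteq H_\omega$ be the joint kernel of all caps. The orthogonal projection $P_\omega$ onto it is a polynomial in $\sum_ccc^*$, where $c$ runs over the cups into $H_\omega$. Hence $P_\omega\in\mathcal C(\omega,\omega)$. The normal form gives
$$P_{\omega'}\,\mathcal C(\omega,\omega')\,P_\omega=\begin{cases}\mathbb CP_\omega,&\omega=\omega',\\0,&\omega\ne\omega'.\end{cases} \tag{9}$$
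By (7), the nonzero spaces $Z_\omega$ with $\omega$ closed carry pairwise inequivalent irreducible representations.

These are all the irreducible representations. The representations $u,w,\bar w$ are equivalent to direct sums of the $W^{[x]}$, so every irreducible occurs in some $W^\omega$. Choose a shortest such $\omega$. Every cap vanishes on that irreducible subspace, which therefore equals $Z_\omega$.

It remains to decide when $Z_\omega\neq0$. The positive invertible operator $D\gamma=\rho_\gamma\gamma$ commutes with cups and caps. Put
$$t(\omega)=\operatorname{Tr}(D|_{Z_\omega}),$$
so that $t(\omega)=0$ exactly when $Z_\omega=0$. Caps preserve the endpoint of a walk, so $Z_\omega=\bigoplus_iZ_\omega^i$ is graded by endpoints.

Let $L\subseteq H_{\omega x}$ be the joint kernel of the caps that do not involve the last letter. As before, its projection $P_L$ belongs to $\mathcal C$. We have
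$$L=\bigoplus_{e\in x}Z_\omega^{s(e)}e,\qquad\operatorname{Tr}(D|_L)=d_x\,t(\omega).$$
In particular, $Z_\omega=0$ implies $Z_{\omega x}=0$. Assume now that $Z_\omega\ne0$.

*Case 1: $\omega$ does not end in $\bar x$.* Then $Z_{\omega x}=L$, so $t(\omega x)=d_xt(\omega)$.

*Case 2: $\omega=\omega'\bar x$.* Let $c^*$ be the last cap on $H_{\omega'\bar xx}$, and put $m=c^*P_L$. It maps $L$ into $Z_{\omega'}$, with kernel $Z_{\omega x}$.

The map $m$ is nonzero. Indeed, write a nonzero $\xi\in Z_\omega^i$ as $\sum_{e\in x,\,s(e)=i}\xi_e\bar e$. Then $m(\xi e)=\rho_e^{-1/2}\xi_e$, and this is nonzero for some $e$. By (9), $mm^*$ is a nonzero multiple of $P_{\omega'}$. So $m$ maps $L$ onto $Z_{\omega'}$. Since $m$ commutes with $D$,
$$t(\omega x)=d_xt(\omega)-t(\omega').$$

Now normalise by setting $\tilde t(x_1\cdots x_k)=t(x_1\cdots x_k)\prod_l\kappa_{x_l}/d_{x_l}$. The two recursions become
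$$\tilde t(\omega x)=\kappa_x\tilde t(\omega),\qquad \tilde t(\omega x)=\kappa_x\tilde t(\omega)-\tilde t(\omega').$$
By induction, $\tilde t(\omega)=\prod_{\text{runs}}\chi_k(\kappa_x)$ whenever $Z$ is nonzero for all proper prefixes of $\omega$. Hence $Z_\omega\neq0$ for admissible $\omega$. For any other word, $Z$ vanishes on its shortest inadmissible prefix, and therefore on the word itself.

Finally, let $\rho=1$, and let $x$ go from $a$ to $b$. Then $|a|d_x=|x|=|b|d_{\bar x}$, so $\kappa_x/d_x=(|a|/|b|)^{1/2}$. These factors cancel along a closed word. Thus $\tilde t(\omega)=t(\omega)=\dim Z_\omega$. ∎

## 4. Proof of Theorem C

**(1)** Put $F=\ast_aS^+_{|a|}$. Its C\*-algebra is universal for a magic unitary that is block diagonal with respect to the colours. Lemma 1 gives a Hopf \*-algebra map $\mathcal O(F)\to\mathcal O(\mathbb G)$.

The tensor products of the blocks of $u$ are the $W^\omega$ with $\omega$ a product of words $\iota_a\bar\iota_a$. By (7) and the normal form, their intertwiners are generated by cups and caps between words of this same form. Write $\xi_i=\iota_i\bar\iota_i$. These cups are tensor products of identities with one of the maps
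$$1\mapsto\sum_{i\in a}\xi_i,\qquad \xi_i\mapsto\xi_i\otimes\xi_i.$$
Both maps are already intertwiners for $F$. So $\mathcal O(F)\to\mathcal O(\mathbb G)$ does not enlarge any intertwiner space. It therefore sends inequivalent irreducibles to inequivalent irreducibles. By linear independence of matrix coefficients, it is injective.

**(2)** For a type of edges $x$, the word $[x]=\iota_ax\bar\iota_b$ admits no cap, so $Z_{[x]}=H_{[x]}$. The block of $w$ indexed by $x$ is equivalent to $W^{[x]}$. Now apply (7) and (9).

**(3)** By Theorem A(3) and part (1), $G_{aut}^+(\Gamma)\subseteq F$. Equality means that the magic unitary of $F$ commutes with $\varepsilon$. If it does, then so does every colour-preserving permutation matrix.

Conversely, suppose all these permutation matrices commute with $\varepsilon$. Then each off-diagonal block of $\varepsilon$ is constant. Each diagonal block is a linear combination of the identity and the all-ones matrix. Such a matrix commutes with every block diagonal magic unitary.

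**(4)** By Theorem A(2), we may work with $\mathbb G(\Gamma^\flat)$. If it is a group dual, all its irreducibles have dimension one. By part (2), each type of edges then consists of one edge, so there are no multiple edges. Each colour $a$ is the source or the range of some type of edges, and every vertex of $a$ is then the corresponding endpoint of an edge of that type. Thus $|a|=1$.

Conversely, under these conditions $u$ is the identity matrix and $w$ is diagonal. The relations then say only that the $w_{ee}$ are unitary. ∎

## 5. Proof of Theorem D

Here $\rho=1$. The matrices of a linear quantum isomorphism satisfy the rectangular versions of (R1)–(R3). Indeed, $u$ is a unitary matrix of projections, and (R2) follows from $s_e=p_{s(e)}s_ep_{r(e)}$.

Conversely, take any rectangular solution of (R1)–(R3) over $B$. The matrices
$$\begin{pmatrix}0&u\\u^t&0\end{pmatrix},\qquad\begin{pmatrix}0&w\\w^t&0\end{pmatrix} \tag{10}$$
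satisfy the relations of $\mathbb G(\Gamma\sqcup\Gamma')$. Substitute them in the action on $C^*(\Gamma)\oplus C^*(\Gamma')$ and restrict to the first summand. This gives a linear quantum isomorphism. So linear quantum isomorphisms are exactly the rectangular solutions.

**(1)⇒(3).** Apply Lemma 1 to (10). For each colour $a$ of $\Gamma\sqcup\Gamma'$, sum the entries of the corresponding block of $u$ by rows and by columns. This gives $|a\cap V|\,1_B=|a\cap V'|\,1_B$.

**(3)⇒(2).** Put $n_a=|a\cap V|=|a\cap V'|$. A type of edges $x$ from $a$ to $b$ has
$$m_x=n_ad_x=n_bd_{\bar x}$$
edges in each of the two graphs. Let $N$ be a common multiple of all $n_a$ and $m_x$.

On a Hilbert space of dimension divisible by $k$, there is a $k\times k$ magic unitary whose entries have equal rank. To build one, split the identity into $k$ projections of equal rank and arrange them in a Latin square. We use this three times.

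- Choose $u$ on $\mathbb C^N$, block diagonal for the colours, with entries of rank $N/n_a$ in the block $a$.
- Fix a type of edges $x$ from $a$ to $b$, and let $e\in x\cap E$ and $f\in x\cap E'$ vary. For $i\in a\cap V$ and $j\in a\cap V'$, choose a $d_x\times d_x$ magic unitary $(P_{ef})_{s(e)=i,\,s(f)=j}$ on the range of $u_{ij}$. Its entries have rank $N/m_x$.
- For $i\in b\cap V$ and $j\in b\cap V'$, choose a $d_{\bar x}\times d_{\bar x}$ magic unitary $(P'_{ef})_{r(e)=i,\,r(f)=j}$ on the range of $u_{ij}$. Its entries also have rank $N/m_x$.

Since $u$ is magic, $P$ and $P'$ are $m_x\times m_x$ magic unitaries on $\mathbb C^N$. Let $w_{ef}$ be a partial isometry with initial projection $P'_{ef}$ and final projection $P_{ef}$. Put $w_{ef}=0$ for edges of different types.

Relation (R2) holds by construction. Orthogonality within the rows and columns of $P$ and $P'$ gives
$$\sum_fw_{ef}w_{e'f}^*=\delta_{ee'}\sum_fP_{ef}=\delta_{ee'},\qquad \sum_ew_{ef}^*w_{ef'}=\delta_{ff'}\sum_eP'_{ef}=\delta_{ff'}.$$
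So $w$ is unitary. Exchanging the roles of $P$ and $P'$ shows that $\bar w$ is unitary.

The implication (2)⇒(1) is trivial.

**Monoidal equivalence.** Restriction $\mathbb C^{V\sqcup V'}\to\mathbb C^V$ is a unital homomorphism commuting with $M_\pm$. So the colours of $\Gamma\sqcup\Gamma'$ restrict to the colours of $\Gamma$, and likewise for $\Gamma'$. Under (3), the two graphs therefore have the same words and the same numbers $d_x$.

Let $S$ be a formal linear combination of products of cups and caps between closed words $\omega$ and $\omega'$. It can be evaluated for either graph. Its value is zero if and only if the scalar
$$R_\omega^*(S^*S\otimes1)R_\omega=\sum_\gamma\rho_\gamma\|S\gamma\|^2$$
is zero. The normal form computes this scalar from the $d_x$ alone, so it is the same for both graphs. The two categories $\mathcal C$ are thus isomorphic as tensor \*-categories. By Theorem B, their completions under direct sums and subobjects are the two representation categories. ∎

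## 6. Proof of Theorem E

**(1)** The map $\mathbb E=(h\otimes\mathrm{id})\alpha$ is a conditional expectation onto the fixed point algebra. Let $\mu,\nu$ be paths with $r(\mu)=r(\nu)$, and let $\omega$ be the type of the closed walk
$$\gamma(\mu,\nu)=\iota_{s(\mu)}\,\mu\,\bar\nu\,\bar\iota_{s(\nu)}.$$
Summing over the walks of type $\omega$, we have
$$\alpha(s_\mu s_\nu^*)=\sum_{\mu',\nu'}(\rho_\mu/\rho_{\mu'})^{1/2}\,W^\omega_{\gamma(\mu,\nu),\gamma(\mu',\nu')}\otimes s_{\mu'}s_{\nu'}^*.$$
The matrix $(\mathrm{id}\otimes h)(W^\omega)$ is the orthogonal projection onto the invariant vectors. By (7) and the normal form, these are spanned by products of cups applied to the empty word.

In $\omega$, all unbarred letters precede all barred ones. So only nested cups can produce $\omega$. Hence there is no nonzero invariant vector unless $\mu$ and $\nu$ have the same type. In that case the invariant vectors are the multiples of $R=\sum_{\mu'}\rho_{\mu'}^{1/2}\gamma(\mu',\mu')$. It follows that
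$$\mathbb E(s_\mu s_\nu^*)=\delta_{\mu\nu}\,\frac{\rho_\mu}{\sum_{\mu'}\rho_{\mu'}}\sum_{\mu'}s_{\mu'}s_{\mu'}^*,$$
where $\mu'$ runs over the paths of the same type as $\mu$. This proves (1).

**(2)** For each colour $a$, the projection $\sum_{i\in a}p_i$ is fixed. So ergodicity of $\mathbb G(\Gamma,\rho)$ forces $V$ to be a single colour.

Conversely, suppose $V$ is a single colour. Then either $E=\emptyset$ or there are no sinks, and all paths of a given length have the same type. All the projections in (1) therefore equal $1$.

Thus $\mathbb G(\Gamma,\rho)$ acts ergodically exactly when $V$ is one colour, that is, when $M_+1$ and $M_-1$ are constant. By Theorem A(1), any linear action factors through some $\mathbb G(\Gamma,\rho)$, and so fixes everything that $\mathbb G(\Gamma,\rho)$ fixes. This proves the criterion.

If $\varepsilon$ is symmetric and $\Gamma$ is connected, take a positive Perron–Frobenius eigenvector $m$ with $\varepsilon m=\lambda m$. The weight $\rho_e=m_{r(e)}/m_{s(e)}$ gives $M_+1=M_-1=\lambda$.

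**(3)** We first check that the criterion holds whenever every vertex carries at least two loops. Reserve two loops at each vertex, and give all other edges weight $1$. Let $k_i^+$ and $k_i^-$ be the numbers of unreserved edges leaving and entering $i$. We need weights $y,z>0$ on the reserved loops at $i$ such that
$$y+z=\lambda-k_i^+,\qquad y^{-1}+z^{-1}=\lambda-k_i^-.$$
Such weights exist when the right-hand sides are positive and their product is at least $4$. One sufficiently large $\lambda$ works for all $i$.

It remains to realise $\mathcal O_A$ by such a graph. Rørdam [Rø] proved that simple Cuntz–Krieger algebras are classified up to isomorphism by the pair $(K_0,[1])$. For a graph on $n$ vertices without sinks, $K_0(C^*(\Gamma))$ is the quotient of $\mathbb Z^n$ by the rows of $\varepsilon-I$, and $[1]$ is the class of $(1,\dots,1)$ [Ra].

Choose generators $g_1=[1],g_2,\dots,g_k$ of $K_0(\mathcal O_A)$, and put $n=2k+1$. Define a surjection $\pi:\mathbb Z^n\to K_0(\mathcal O_A)$ by sending the standard basis to
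$$g_1,\dots,g_k,\ -g_1,\dots,-g_k,\ g_1.$$
Then $\pi(1,\dots,1)=[1]$.

The kernel of $\pi$ contains the vector $b_1$ whose $(k+1)$-st entry is $2$ and whose other entries are $1$. This vector is primitive, so it extends to a basis $b_1,\dots,b_l$ of $\ker\pi$. Put $b_j=0$ for $l<j\le n$. For large $N$, the vectors
$$b_1,\quad b_2+Nb_1,\quad\dots,\quad b_n+Nb_1$$
have strictly positive entries and generate $\ker\pi$. Take them as the rows of $\varepsilon-I$.

The resulting graph $\Gamma$ is strongly connected and has at least two loops at every vertex. Its C\*-algebra is the Cuntz–Krieger algebra of its edge matrix, which is irreducible and not a permutation matrix. It has the same pair $(K_0,[1])$ as $\mathcal O_A$. Hence $C^*(\Gamma)\cong\mathcal O_A$, and some $\mathbb G(\Gamma,\rho)$ acts ergodically on it. ∎
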